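\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bu}{{\bf u}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\om}{\boldsymbol{\omega}}

\begin{document}

\title{Statistical mechanics of dilute granular disks:
logarithmic velocity correlations at collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The velocity correlations between inelastic hard disks that are about to collide are obtained at low density $n$. It is proved from the particle dynamics, for every positive restitution coefficient and up to a fixed fraction of the mean free time, that the precollisional pair distribution differs from the factorized one by $n\ln(1/n)$ times an explicit functional of the instantaneous velocity distribution. In a Maxwellian gas this term is present at every inelasticity. At small dissipativity $q$ it aligns the colliding velocities and lowers the pressure, with coefficients that are found in closed form. For the stationary state, ring kinetic theory gives the same term and a second one that grows as the logarithm of the system size. An equation of state is derived which replaces the correction linear in $qn$ that had been fitted to simulations.
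\end{abstract}

\maketitle

\section{Introduction}

Agitated granular matter flows much like a gas, and its constitutive laws are usually taken from kinetic theory. The standard microscopic description is the inelastic hard sphere (IHS) model, with a constant restitution coefficient $\alpha$ and dissipativity $q=(1-\alpha)/2$. An undriven system that is small enough to remain uniform reaches the homogeneous cooling state (HCS), which becomes stationary when the velocities are rescaled at constant energy~\cite{Haff,SM}.

The Boltzmann and Enskog theories of this state rest on one hypothesis. For two particles that touch with approaching velocities, they take
\begin{equation}
f^{(2)}(1,2)=\chi\, n^2 f(\bv_1)f(\bv_2), \label{chaos}
\end{equation}
where $f$ is the velocity distribution and $\chi$ is a contact factor. Soto and Mareschal~\cite{SM} tested it in simulations of disks by measuring the collisional average
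\begin{equation}
\Gamma=\left\langle \frac{\bv_1\cdot\bv_2}{|\bv_1-\bv_2|}\right\rangle_{\rm coll},
\label{Gamma}
\end{equation}
which is zero if Eq.~(\ref{chaos}) holds. After extrapolating in $1/N$, with $N$ the number of disks, they fitted $\Gamma=2.29\,qn$. They also observed a pressure below the Enskog value, and attributed both effects to recollisions.

Soto, Piasecki, and Mareschal~\cite{SPM} supported this explanation with a density expansion of the BBGKY hierarchy. Their ring expressions, evaluated numerically, agree qualitatively with the simulations. The ring equation for the IHS model had been derived in Ref.~\cite{Ring}, where it was solved for the vorticity fluctuations. Contact correlations have also been modeled in Refs.~\cite{Lutsko,Poschel}. In driven systems they have been studied by simulation and mode coupling, and they depend on the size of the box~\cite{Bizon,Pago}. These theories rely on closures whose errors are not estimated.

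For elastic disks, formal kinetic theory has long predicted that three-body recollisions add a logarithm of the density to the transport coefficients~\cite{DC,Sengers,KO}. The mathematical theory of elastic spheres~\cite{Lanford,BGSS,DHM} establishes the Boltzmann equation itself. It uses the invariance of phase-space volume and the absence of collapse, and neither property holds for inelastic particles.

In this article we obtain the leading correction to Eq.~(\ref{chaos}) for inelastic disks, with control of all the other collision sequences. It is of order $n\ln(1/n)$ and is given by Eqs.~(\ref{G}) and (\ref{main}). This result is a theorem, valid for times up to a fixed fraction of the mean free time. We then treat the stationary state with the ring equation and find, in a box of side $L$,
\begin{equation}
\Gamma=qn\left[1.24\ln(1/n)+0.94\ln(nL)+O(1)\right]. \label{intro}
\end{equation}
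The ratio $\Gamma/qn$ therefore has no limit at low density or at large size. Equation~(\ref{intro}) is a result of kinetic theory, with numbers computed in the first Sonine approximation, and is not claimed as a theorem.

Section~\ref{model} defines the model and the averages. Section~\ref{contact} presents the pair distribution at contact. Section~\ref{corr} applies it to $\Gamma$ and to the pressure, first in a Maxwellian gas and then in the stationary state. The proof and the collision integrals are given in two appendices, after the conclusions.

\section{The IHS model at low density}\label{model}

The disks have unit mass and diameter, and $0<\alpha\le1$. For a colliding pair we write $\om=\br_1-\br_2$, $\bg=\bv_1-\bv_2$, and $g_n=-\bg\cdot\om>0$. The outgoing velocities are
\begin{equation}
\bv_1^*=\bv_1+(1-q)g_n\om,\qquad \bv_2^*=\bv_2-(1-q)g_n\om .
\end{equation}
This rule does not define the motion after an inelastic collapse~\cite{MY}, or when a disk touches two others at once. At such an instant we remove the disks involved, together with all those linked to them by earlier collisions. These events will only contribute to the remainder. No thermostat is needed, since a global rescaling of the velocities leaves the collision sequence unchanged~\cite{SM}.

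Initially the disks form a Poisson distribution of intensity $nf_0(\bv)$ in a square $\Lambda$, conditioned to have no overlaps. They then move in the whole plane. The probability density $f_0$ is continuous and satisfies $f_0\le C_0e^{-\beta v^2}$. The true density is $n+O(n^2)$, and the difference is below the accuracy of our results.

Times are written $t=\theta/n$, so that $\theta$ is proportional to the number of mean free times. The velocity distribution and the collisional sums are defined by
\begin{align}
\int\psi\,dF_\theta&=\lim_{\Lambda\to\mathbb R^2}\frac1{n|\Lambda|}
\Big\langle\sum_i\psi(\bv_i(t))\Big\rangle,\\
{\cal N}_\theta[A]&=\lim_{\Lambda\to\mathbb R^2}\frac1{n|\Lambda|}
\Big\langle\sum_{\text{collisions up to }t}A(\bv_1,\bv_2,\om)\Big\rangle .
\end{align}
Here $A$ is evaluated before the collision. We call it admissible if it is continuous, symmetric in the two disks, and bounded by $g_n$ times a polynomial in the speeds. Its flux average is
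\begin{equation}
\bar A(\bv_1,\bv_2)=\int d\om\,\Theta(g_n)\,g_nA .
\end{equation}

The transferred momentum and the dissipated energy are admissible. The number of collisions and the numerator of $\Gamma$ can diverge in a collapse. For these we weight each collision by $\min(1,g_n/\delta)^2$, subtract from $\Gamma$ its factorized value, and let $\delta\to0$ after $n\to0$.

\section{Pair distribution function at contact}\label{contact}

\subsection{The logarithmic term}

Two functions of $f$ enter the result. The first is the net rate at which collisions produce pairs with velocities $\bv$ and $\bw$,
\begin{equation}
S(\bv,\bw)=\int d\om\,\Theta(g_n)g_n
\left[\alpha^{-2}f(\bv^{**})f(\bw^{**})-f(\bv)f(\bw)\right],
\label{S}
\end{equation}
where the double star denotes the restituting velocities. The Boltzmann equation is $\partial_sf_s(\bv)=\int S\,d\bw$. Restituting velocities have the larger energy, so the usual iteration~\cite{Lanford} gives, for small $s$, a continuous solution $f_s$ with a Gaussian bound.

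The second function describes the effect of a third disk on a disk of velocity $\bv'$:
\begin{equation}
\int d\bv\,\psi(\bv)K(\bv|\bv')=\int d\bv_3\,f(\bv_3)\int d\om\,\Theta(g_n)g_n
\left[\psi(\bv'^*)+\psi(\bv_3^*)-\psi(\bv_3)\right],
\label{K}
\end{equation}
with $\bg=\bv'-\bv_3$ in this equation. We call its three parts the direct, exchange, and loss terms. Now define, with $\bg=\bv-\bw$ and $g=|\bg|$,
\begin{equation}
G[f](\bv,\bw)=\frac1g\int_0^\infty d\xi\;
K(\bv|\bw-\xi\hat\bg)\,S(\bw-\xi\hat\bg,\bw)+(\bv\leftrightarrow\bw).
\label{G}
\end{equation}

{\em Theorem. There is $\theta_0>0$, depending only on $\alpha$, $C_0$, and $\beta$, such that for $0<\theta\le\theta_0$ and every admissible $A$, as $n\to0$,}
\begin{equation}
{\cal N}_\theta[A]=\frac12\int_0^\theta ds\int\bar A(\bv,\bw)
\Big\{dF_s(\bv)\,dF_s(\bw)+n\ln\frac1n\;G[f_s]\,d\bv\,d\bw\Big\}
+o\Big(n\ln\frac1n\Big).
\label{main}
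\end{equation}

The proof is in Appendix~\ref{proof}. The first term contains the exact velocity distribution, so the second one is a true correlation and cannot be attributed to a correction of $f$.

The meaning of $G$ is clearer after the substitution $\lambda=g/(g+\xi)$. For symmetric $\psi$,
\begin{equation}
\int\psi\,G\,d\bv\,d\bw=2\int_0^1d\lambda\int d\bv\,d\bv'\,
K(\bv|\bv')\,S(\bv',\bw)\,\psi(\bv,\bw),\qquad
\bw=\lambda\bv'+(1-\lambda)\bv .
\label{weak}
\end{equation}
A pair separates with velocities $\bv'$ and $\bw$. After a time $\lambda\tau$, the first disk meets a third one, and one of these two leaves with velocity $\bv$. It reaches the second disk at time $\tau$ if $\bw$ is the stated average of $\bv'$ and $\bv$. These sequences have weight $d\tau/\tau$, between the time needed to cross a diameter and the mean free time. Almost all of the logarithm comes from sequences much shorter than the mean free time, which explains why $G$ depends only on the instantaneous $f$.

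\subsection{Failure of the factorization at any inelasticity}

Let $M(\bv)=\phi(v_x)\phi(v_y)$, where $\phi$ is the unit Gaussian. For $f=M$ and $|\bv'-\bw|=\xi$, we have $S=M(\bv')M(\bw)\Sigma(\xi)$, with
\begin{equation}
\Sigma(\xi)=\xi\int_{-\pi/2}^{\pi/2}d\vartheta\,\cos\vartheta
\left[\alpha^{-2}e^{-(\alpha^{-2}-1)\xi^2\cos^2\vartheta/4}-1\right].
\label{Sigma}
\end{equation}
This vanishes for elastic disks. For $\alpha<1$ it behaves as $-2\xi$ at large $\xi$.

Write $u=|\bv-\bv'|$, and let $x$ be the component of $\bv'$ along $\bv-\bv'$. The direct term of $K$ is $(1-q)^{-2}\phi(x+u/(1-q))$. In the exchange term $|\bv_3-\bv'|\le u/q$, and the loss term is $-2uM(\bv)$. For $\alpha<1$, these last two are thus $O(u)$, and they vanish when $|\bv'|\to\infty$ at fixed $u$.

Let $z$ and $b$ be the components of $\bw$ along and across $\hat\bg$. Dominated convergence in Eq.~(\ref{G}) gives
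\begin{equation}
\lim_{b\to\infty}\lim_{g\to0}\frac{g\,G[M]}{\phi(b)^2}
=\frac{2\phi(z)^3}{(1-q)^2}\int_0^\infty d\xi\,\Sigma(\xi)\,
e^{-[1+q^2/(1-q)^2]\xi^2/2}\cosh\frac{\alpha z\xi}{1-q}.
\end{equation}
The integral is negative for large $z$. Hence $G[M]$ has a $1/g$ singularity, and it is neither zero nor a multiple of $MM$. By Eq.~(\ref{weak}), the moments of $G[f_s]$ are continuous in $s$. It follows that, for every $0<\alpha<1$, an initially Maxwellian gas violates Eq.~(\ref{chaos}) at order $n\ln(1/n)$, in a way that no factor $\chi$ can absorb.

\section{Velocity correlations and virial pressure}\label{corr}

The collisional pressure is proportional to the sum of $g_n$ over collisions, for which $\bar A=\pi g^2/2$. We define its relative deviation $\Delta$ from the Enskog value by
\begin{equation}
p=nT\left[1+\frac\pi2(1-q)\,n\chi\,(1+\Delta)\right], \label{eos}
\end{equation}
where $\chi=1+O(n)$ is the elastic contact value. The factorized average of $g^2$ is $4T$ for any $f$ of zero mean. Thus $\Delta$, like $\Gamma$, is due only to correlations. From now on $T=1$.

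\subsection{Maxwellian gas}

Take $f_0=M$, and let first $n\to0$ and then $\theta\to0$. The mean relative speed is $\sqrt\pi$, so Eq.~(\ref{main}) gives
\begin{equation}
\frac{\Gamma}{n\ln(1/n)}\to\frac1{\sqrt\pi}\int\bv\cdot\bw\;G[M],\qquad
\frac{\Delta}{n\ln(1/n)}\to\frac14\int g^2\,G[M].
\end{equation}
To first order in $q$, the integrals can be done exactly (Appendix~\ref{integrals}):
\begin{align}
\Gamma&\simeq\frac1{\sqrt\pi}\left(\frac53+\frac{22\sqrt3}{27}-\frac2\pi\right)qn\ln\frac1n
=1.377\;qn\ln\frac1n, \label{GM}\\
\Delta&\simeq-\left(\frac3{2\pi}+\frac{2\sqrt3}9-\frac23\right)qn\ln\frac1n
=-0.196\;qn\ln\frac1n. \label{DM}
\end{align}
For small $q$ and $\theta$, this proves from the equations of motion that the velocities are aligned at collisions and that the pressure is reduced. It also proves that neither effect is linear in the density.

\subsection{Stationary state}

The theorem does not reach the long times of the HCS. For that state we use the low-density ring equation~\cite{Ring}, in a periodic box with $nL\gg1$. We also require $q(nL)^2\ll1$, which keeps the system well below the shearing instability~\cite{SM}. Write $f^{(2)}=n^2(ff+H)$. With the velocities rescaled, the Fourier components of $H$ satisfy
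\begin{equation}
\left(i\bk\cdot\bg+\Omega_1+\Omega_2\right)H_\bk=S,\qquad
H(\br)=L^{-2}\sum_{\bk\ne0}e^{i\bk\cdot\br}H_\bk .
\label{ring}
\end{equation}
Here $\Omega$ is minus the linearized Boltzmann operator, plus the rescaling term $(\zeta/2)\partial_\bv\cdot\bv$. To first order in $q$, the cooling rate is $\zeta=4\sqrt\pi\,qn$. The source $S$ is of order $q$, so at this order $\Omega$ can be replaced by its elastic value. The omitted $\bk=0$ term carries the usual $1/N$ corrections. Two ranges of $k$ give logarithms at contact.

For $n\ll k\ll1$, we iterate in $\Omega$. The zeroth iterate describes pairs that fly apart, and does not contribute to precollisional states. In the first iterate only $K$ can reverse $\bg$. The two free flights then give $\int dt_1dt_2\,\delta[(\bv'-\bw)t_1+(\bv-\bw)t_2]$, and the substitution $t_1=\lambda\tau$, $t_2=(1-\lambda)\tau$ reproduces $n\ln(1/n)G[f]$. This is the term of the theorem, evaluated with the HCS distribution. In the first Sonine approximation that distribution has the fourth cumulant $k_4=-2q$~\cite{NE,SM}. Appendix~\ref{integrals} shows that the coefficients in Eqs.~(\ref{GM}) and (\ref{DM}) then become $1.244$ and $-0.287$.

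For $k\ll n$, we project on products of hydrodynamic modes, as in the theory of long-time tails~\cite{DC70}. With $\epsilon=v^2/2$, the shear, heat, and sound modes are
\begin{equation}
\psi_\perp=v_\perp,\qquad \psi_h=\frac{\epsilon-2}{\sqrt2},\qquad
\psi_\pm=\frac\epsilon2\pm\frac{v_\parallel}{\sqrt2}.
\end{equation}
Their damping constants are $D_\perp=\eta/n$, $D_h=\kappa/2n$, and $D_\pm=(D_\perp+D_h)/2$, where $\eta$ is the viscosity and $\kappa$ the heat conductivity.

We need the amplitudes $B(\psi,\psi')=n\int\psi(\bv_1)\psi'(\bv_2)S$. They do not require the shape of $f$, because the stationary Boltzmann equation gives
\begin{equation}
2B(\psi,\psi')=n\int(\psi_1+\psi_2)(\psi_1'+\psi_2')\,S
+\zeta\int f\,\bv\cdot\partial_\bv(\psi\psi').
\end{equation}
Conservation of mass and momentum implies $B(1,1)=0$ and $B(v_i,v_j)=\zeta\delta_{ij}$. Also $B(1,\epsilon)=-\zeta$, by the definition of $\zeta$. The mean of $\epsilon_1+\epsilon_2$ over collisions, weighted by the energy lost, is $7/2$. Therefore $2B(\epsilon,\epsilon)=-14\zeta+8\zeta$. The diagonal amplitudes of the modes are then
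\begin{equation}
B_\perp=\zeta,\qquad B_h=\zeta/2,\qquad B_\pm=-\zeta/4 .
\end{equation}

The mixed shear-heat amplitude vanishes by parity. The other mixed products oscillate at a frequency proportional to $k$ and give no logarithm. There remains
\begin{equation}
H_\bk\simeq M(\bv_1)M(\bv_2)\sum_a\frac{B_a\,\psi_a(\bv_1)\psi_a(\bv_2)}{2nD_ak^2}.
\end{equation}
Since $L^{-2}\sum_{0<k<n}k^{-2}=\ln(nL)/2\pi+O(1)$, the contribution at contact is
\begin{equation}
\frac{\zeta\ln(nL)}{4\pi n}\,M(\bv_1)M(\bv_2)
\left[\frac{\bv_1\cdot\bv_2}{2D_\perp}+\frac{\psi_h(\bv_1)\psi_h(\bv_2)}{2D_h}
-\frac{\epsilon_1\epsilon_2+\bv_1\cdot\bv_2}{8D_\pm}\right].
\end{equation}
The bracket contributes $(1/D_\perp-1/4D_\pm)/\sqrt\pi$ to $\Gamma$, and $-(1/2D_\perp+1/8D_\pm)$ to $\Delta$. The first Sonine values are $\eta=1/(2\sqrt\pi)$ and $\kappa=2/\sqrt\pi$~\cite{Gass}. Adding the two ranges of $k$, we obtain
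\begin{align}
\Gamma&=qn\left[1.24\ln\frac1n+\frac5{3\sqrt\pi}\ln(nL)+O(1)\right], \label{GH}\\
\Delta&=-qn\left[0.29\ln\frac1n+\frac76\ln(nL)+O(1)\right]. \label{DH}
\end{align}

Equations~(\ref{eos}) and (\ref{DH}) form the equation of state. Because $nL=\sqrt{nN}$, the slopes of $\Gamma$ and $p$ with respect to $q$ contain $\ln N$. An extrapolation in $1/N$ then gives only an effective value for the sizes used.

For $n=0.1$ and $N=1000$, cutting the logarithms at the mean free path $1/(2\sqrt2\,n)$ and at $k=2\pi/L$ gives $\Gamma\approx3\,qn$. The value measured at this density is $2.7\,qn$~\cite{SM}. This checks only the order of magnitude, since we have not computed the constant terms.

\section{Conclusions}

The leading correction to molecular chaos in a dilute gas of inelastic disks has been derived from the particle dynamics. It is of order $n\ln(1/n)$, and Eq.~(\ref{G}) gives its full velocity dependence. Every collision sequence other than the three-body one, including collapse, either builds up the one-particle distribution or contributes at a smaller order.

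In a Maxwellian gas the correction is present for all $0<\alpha<1$. For small dissipation it aligns the colliding velocities and lowers the pressure, with the exact coefficients (\ref{GM}) and (\ref{DM}). The virial pressure thus has a term $n^3\ln n$, which is absent at equilibrium.

The proof is restricted to a fraction of the mean free time and to distributions with a Gaussian bound. The HCS distribution has an exponential tail, and is covered only after truncation at a large speed. The stationary laws (\ref{GH}) and (\ref{DH}) rest on the ring equation. Their dependence on $\ln N$ could be tested by simulations at fixed density with $qnN\ll1$.

\appendix

\section{Proof of the expansion at contact}\label{proof}

We use the expansion in clusters of trajectories that Bodineau, Gallagher, Saint-Raymond, and Simonella introduced for elastic spheres~\cite{BGSS}. It follows the motion forward in time, and it will be seen that it needs only a nonincreasing energy.

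Below, $O$ is either the sum of $A$ over the collisions or the sum of $\psi(\bv_i(t))$ over the disks, with $\psi$ of polynomial growth. The vector $V$ collects the initial velocities of $k$ disks. Constants $C$ are independent of $k$, $n$, and $t$. The bounds are written for $t\ge2$, and for shorter times they hold with $t$ replaced by $2$.

\subsection{Expansion in clusters}

A {\em cluster} is a finite set of initially disjoint disks which, evolving alone, become connected by collisions before time $t$. A single disk is a cluster. Two clusters overlap if, when each evolves alone, two of their disks come within unit distance during $[0,t]$. An allowed initial configuration is the same thing as a family of clusters without overlaps. Mayer's expansion of this exclusion gives
\begin{equation}
\lim\frac{\langle O\rangle}{n|\Lambda|}=\sum_{k\ge1}\frac{n^{k-1}}{k!}I_k,\qquad
I_k=\int d\br_2\cdots d\br_k\,dV\prod_if_0(\bv_i)
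\sum_{\{c_1,\dots,c_m\}}U\sum_jO(c_j).
\label{mayer}
\end{equation}
The sum is over the partitions of the $k$ disks into clusters. The coefficient $U$ is the sum of $(-1)^{\rm edges}$ over the connected spanning subgraphs of the overlap graph. By Penrose's inequality~\cite{Penrose}, $|U|$ is at most the number of spanning trees of that graph. The expansion holds order by order in $n$ at fixed $t$ and $\Lambda$. The bound (\ref{conv}) below makes it converge for small $nt$, uniformly in $\Lambda$, and so justifies both the identity and the limit.

To bound $O$, consider in a cluster the quantity $W=\sum_{i<j}\hat\br_{ij}\cdot\bv_{ij}$. This is a Morawetz functional; see Refs.~\cite{Denlinger,Serre,Moini} for related estimates. It does not decrease during free flight. When disks 1 and 2 exchange the impulse $J=(1-q)g_n$, it jumps by
\begin{equation}
2J+J\sum_{l>2}\br_{12}\cdot(\hat\br_{1l}-\hat\br_{2l})\ge2J ,
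\end{equation}
since $({\bf a}-{\bf b})\cdot(\hat{\bf a}-\hat{\bf b})\ge0$. The energy does not increase, so $|W|\le k^{3/2}|V|$ and $\sum g_n\le2k^{3/2}|V|$, even in a collapse. Thus $|O|$ is bounded by a polynomial in $k$ and $|V|$. We absorb such factors by widening the Gaussian bound.

An {\em encounter} is an entrance of the distance between two disks into $[0,1]$, or an overlap at time zero. It is {\em real} if the disks collide, and {\em virtual} if they pass through each other. A {\em diagram} is an initial configuration with one of these labels on each encounter. Every term of $I_k$ is a diagram.

\subsection{Convergence}\label{convergence}

Take a term of $I_k$ and a spanning tree of its overlap graph. In each cluster, list the collisions that join groups of disks not yet connected. For each edge of the spanning tree, list the first encounter between the two clusters. This gives $k-1$ encounters that connect the disks, and the labeled list determines both the partition and the spanning tree.

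Put the list in time order. The $j$th encounter joins two groups, whose previous motions are fixed by their own initial data and labels. We replace the relative translation of the two groups by the time $t_j$ and the normal $\om_j$. The area element is $g_{n,j}\,dt_j\,d\om_j$. Summed over pairs and labels, and integrated over the normal, it is at most
\begin{equation}
4\sum_{i<i'}|\bv_i-\bv_{i'}|\,dt_j\le4k^{3/2}|V|\,dt_j . \label{step}
\end{equation}
An overlap at time zero contributes instead the area $\pi$ for each pair. Equal positive times occur only on a null set.

We integrate from the last encounter to the first, and use $|V|^le^{-\beta V^2/4}\le C^kk^{l/2}$ for $l\le k$. The time ordering supplies a factor $1/(k-1)!$, and therefore
\begin{equation}
|I_k|\le C^k\frac{k^{2(k-1)}}{(k-1)!}\,t^{k-1}\le C^kk!\,t^{k-1}. \label{conv}
\end{equation}
Lists containing an initial overlap have at least one factor $t$ fewer.

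\subsection{Weight of a cycle}\label{cycle}

A {\em forest} is a time-ordered list of $l$ labeled encounters at positive times, each joining two groups not yet connected. Its motion is defined by executing these encounters and ignoring all others. Its weight is
\begin{equation}
dV\prod_if_0(\bv_i)\prod_{j=1}^l\Theta(g_{n,j})\,g_{n,j}\,dt_j\,d\om_j .
\end{equation}
It is a {\em tree} if $l=k-1$. Let $T_k$ be the sum of $O$ over the trees, with a factor $-1$ for each virtual encounter. It also obeys Eq.~(\ref{conv}). Trees whose motion has no unlisted encounter are exactly the terms of $I_k$ with $k-1$ encounters, all at positive times. Their signs agree, so they cancel in $I_k-T_k$.

Consider now the forests in which two disks of the same component have an unlisted encounter, at a time $t_*\in[0,t]$. We show that their total weight, with $\prod f_0$ replaced by any fixed Gaussian in $V$, is at most
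\begin{equation}
C^k\,\frac{k^{2l}}{l!}\,t^{l-1}\ln t . \label{loop}
\end{equation}

Cut the world lines into segments at the listed encounters. The two segments that meet at $t_*$ are joined by a unique path of listed encounters, which the new encounter closes into a cycle. The path contains at least two encounters, because two disks in uniform relative motion meet only once.

Fix the pairs, labels, times, and normals. The incoming relative velocities $\bg_j$, together with one velocity for each component, are linear coordinates for $V$ with unit Jacobian. Let $\bu_j$ be the velocity difference of the two segments by which the path crosses encounter $j$. It is a linear function of $\bg_j$ alone. The relative position of the two end segments is
\begin{equation}
\br(t')=\sum_{j\in{\rm path}}(t'-t_j)\,\bu_j+{\bf R}, \label{closure}
\end{equation}
where ${\bf R}$ is a signed sum of normals.

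Let $i$ be the encounter of the path that is farthest in time from $t_*$. It is the first or the last point of the cycle. The path therefore uses its two outgoing or its two incoming segments, and $\bu_i$ is $\pm\bg_i^*$ or $\pm\bg_i$. In particular $d\bg_i\le d\bu_i/\alpha$.

Vary $\bg_i$ while keeping fixed the other $\bg_j$ and the center-of-mass velocity of pair $i$. This gives a uniform boost to each of the four branches attached to $i$, with $|\delta V|\le\sqrt k\,|\delta\bg_i|$. Consequently, the maximum of a Gaussian in $V$ over this plane is at most $Ck$ times its integral over $\bg_i$.

The condition $\br(t_*)=\om$ determines $\bu_i$, with
\begin{equation}
d\bu_i=\frac{|\dot\br\cdot\om|}{(t_*-t_i)^2}\,dt_*\,d\om . \label{jac}
\end{equation}
Let $D$ be the time spanned by the encounters of the path. Then $|t_*-t_i|\ge D/2$, and the integral of $(t_*-t_i)^{-2}$ is at most $4/D$. An overlap at $t_*=0$ confines $\bu_i$ to an area of at most $\pi/D^2$. The factors $|\dot\br|$ and $g_{n,i}$ are bounded by $2|V|$ and are absorbed in the Gaussian. The integral over $\bg_i$ is thus at most $Ck\min(1,1/D)$ times the unconstrained one, taken with a wider Gaussian and with $g_{n,i}$ replaced by one.

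The choices of the two segments and of $i$ cost a power of $k$. The remaining factors are summed by Eq.~(\ref{step}). Finally, the integral of $\min(1,1/D)$ over $[0,t]^l$ is at most $Ct^{l-1}\ln t$, and ordering the times divides it by $l!$. This proves Eq.~(\ref{loop}). If the path contains three or more encounters, the last integral is at most $Ct^{l-1}$, and {\em the logarithm is absent}.

We apply this to a term of $I_k$ with an unlisted encounter and no listed initial overlap. If it has no unlisted real collision, its motion is that of its tree. Otherwise it follows a forest up to the first such collision. We then use Eq.~(\ref{loop}) for that forest and Eq.~(\ref{step}) for the later listed encounters. Summing over $l$, and adding the initial overlaps and the trees with unlisted encounters, gives
\begin{equation}
|I_k-T_k|\le C^kk!\,t^{k-2}\ln t\quad(k\ge2),\qquad I_1=T_1. \label{diff}
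\end{equation}
We fix $\theta_0$ so that $C\theta_0<1$. Polynomial factors do not affect this choice. The limit $n\to0$ of $\sum_kn^{k-1}(I_k-T_k)/k!$, divided by $n\ln(1/n)$, can now be taken term by term.

\subsection{Three-body cycles}

Fix $k$ and let $t\to\infty$. The difference $I_k-T_k$ is an integral over diagrams, with bounded coefficients and a bounded number of labelings for each configuration. Follow the encounters of a diagram in time order. Those that join unconnected groups form a tree, and each of the others closes a cycle.

By Secs.~\ref{convergence} and \ref{cycle}, diagrams with an initial overlap have weight $O(t^{k-2})$. So do diagrams whose first cycle has four or more encounters. In the remaining ones, the first cycle is a {\em triangle}. It has a bottom encounter at $t_b$, a middle one at $t_b+\lambda\tau$, and a top one at $t_b+\tau$. Its sides have the velocities $\bv'$, $\bv$, and $\bw$ described after Eq.~(\ref{weak}). We add the top encounter, real or virtual, to the list.

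For a triangle, Eq.~(\ref{closure}) reads
\begin{equation}
\bw=\lambda\bv'+(1-\lambda)\bv+O(1/\tau).
\end{equation}
By Eq.~(\ref{jac}), we can replace $\bv'-\bw$ by the time and normal of the top encounter. This produces the flux $g_n$ of that encounter, divided by $\tau^2$. The three times have the element $dt_b\,\tau\,d\tau\,d\lambda$. The weight is therefore
\begin{equation}
dt_b\,\frac{d\tau}{\tau}\,d\lambda \label{tri}
\end{equation}
times the three fluxes and the other factors of the forest, with a Jacobian $1/\alpha$ if the bottom is real.

As $\tau\to\infty$, $V$ differs by $O(1/\tau)$ from a linear function of the remaining velocity coordinates, and it bounds these coordinates. The continuity and Gaussian bound of $f_0$ then give dominated convergence. For any fixed $\tau_0$, the ranges $\tau<\tau_0$ and $\tau>t/\tau_0$ contribute no logarithm. We may thus assume $1\ll\tau\ll t$. The triangle then acts as a single vertex at time $t_b$, with the factor $\int d\tau/\tau=\ln(1/n)+O(1)$.

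We next show that, for almost all values of the other variables, there is no unlisted encounter in this limit. Join the segments across virtual encounters into straight pieces. Two pieces that share a listed encounter cannot have another one. It suffices to prove that any other two pieces of a component lie on skew lines in space-time, in the limit of point particles.

Suppose first that both pieces touch the triangle, and measure lengths in units of $\tau$. The three sides lie in a plane $\Pi$ and share encounters pairwise. The other pieces begin or end at real encounters.
\begin{itemize}
\item At the middle, the four velocities form a parallelogram, which is degenerate only for a null set of normals. The two other pieces are therefore transversal to $\Pi$.
\item At the bottom or the top, the velocity of each other piece moves on a circle when the corresponding normal varies, while the sides stay fixed. These pieces are also transversal to $\Pi$, except on a null set.
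\end{itemize}
A transversal piece is skew to the side that does not pass through its vertex. Of two transversal pieces at different vertices, one belongs to the bottom or the top. Coplanarity would confine its velocity to a straight line, which meets the circle in at most two points. So these pieces are almost always skew as well. It also follows that distinct pieces touching the triangle have distinct velocities almost everywhere.

For any other two pieces, measure lengths in units of $t$. Use Eq.~(\ref{closure}) with the triangle as one vertex, and omit the vertices that the path crosses along a single straight piece. At least two vertices remain, and one of them, say $j=1$, is an ordinary encounter. The two lines are skew unless
\begin{equation}
\Big(\sum_j\bu_j\Big)\times\sum_{j\ne1}(t_j-t_1)\bu_j=0 .
\end{equation}
The second factor is nonzero almost everywhere and does not involve $(\bg_1,\om_1)$. The condition thus confines $\bu_1$ to a line. Up to a sign, $\bu_1$ is one of $\bg_1$, $\bg_1^*$, $(1-q)g_n\om_1$, and $\bg_1+(1-q)g_n\om_1$. Each of these lies on a given line only for a null set of $(\bg_1,\om_1)$. This proves the assertion.

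A diagram with a second cycle agrees, up to that cycle, with a forest that has a triangle and an unlisted encounter. Its later connecting encounters are bounded by Eq.~(\ref{step}). By dominated convergence, such diagrams have weight $o(t^{k-2}\ln t)$.

It remains to find the coefficient of a diagram with exactly $k$ encounters. The graph with the disks as vertices and the encounters as edges has a single cycle, of two or three edges. Let $j$ of these be virtual.
\begin{itemize}
\item In $I_k$ the cycle contributes $1,0,-1,2$ for $j=0,1,2,3$, that is, $(-1)^{j-1}(j-1)$. The zero expresses that a cluster has no internal virtual encounter.
\item In $T_k$ one of the $j$ virtual encounters must be the unlisted one, which gives $(-1)^{j-1}j$.
\end{itemize}
The difference is $(-1)^j$. Each virtual encounter outside the cycle gives $-1$ in both sums. Hence, up to $o(t^{k-2}\ln t)$, $I_k-T_k$ is the sum over trees with one triangle, taken in the limit (\ref{tri}), with a factor $-1$ for every virtual encounter. The series of these limits converges absolutely, by the estimates leading to Eq.~(\ref{diff}).

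\subsection{Summation}

Single out one term of $O$, that is, the observed collision or the observed disk. Call an encounter {\em relevant} if it is the observed one, or if a chain of segments leads forward in time from it to the observation.

If there are irrelevant encounters, change the label of the latest one. No later encounter is downstream of it, so the weight and the observed value stay the same, while the sign is reversed. This encounter is never the bottom or the middle of a triangle, because the top would then be irrelevant and later. All diagrams with an irrelevant encounter therefore cancel in pairs.

In a surviving tree, each encounter before the observation has exactly one outgoing segment that leads to it. The real encounter minus the virtual one is the gain minus the loss term of the Boltzmann equation, and the $k!$ numberings of the disks cancel $1/k!$. These trees are thus the iteration series of that equation. They sum to $f_s$ for the velocity distribution, and to $\frac12\int_0^\theta ds\int\bar Af_sf_s$ for the collisions.

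Let $h_s$ be the sum of the surviving diagrams with one triangle for the velocity distribution, without the factor $n\ln(1/n)$. We have shown that
\begin{equation}
\frac{F_s-f_s}{n\ln(1/n)}\longrightarrow h_s \label{F}
\end{equation}
against continuous functions of polynomial growth. By Eq.~(\ref{diff}), the left side is also bounded in total variation with any polynomial weight, uniformly in $s\le\theta$.

For ${\cal N}_\theta[A]$, the surviving diagrams with one triangle are of two kinds.

In the first kind, the triangle belongs to the history of one of the two colliding disks. The two histories are disjoint, since there is no second cycle. These diagrams sum to $n\ln(1/n)\int_0^\theta ds\int\bar A\,f_sh_s$. By Eq.~(\ref{F}) and the bound following it, this term and the trees together give $\frac12\int_0^\theta ds\int\bar A\,dF_s\,dF_s+o(n\ln(1/n))$.

In the second kind, the top of the triangle is the observed collision. Three independent trees enter the triangle, and each sums to $f_s$. At the bottom, the real encounter minus the virtual one gives $S(\bv',\bw)$. At the middle, either disk can continue to the top after a real encounter. After a virtual one only the third disk can, because the original pair keeps separating. These are the three terms of $K(\bv|\bv')$. The top gives $\bar A(\bv,\bw)$. The sum is
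\begin{equation}
n\ln\frac1n\int_0^\theta ds\int_0^1d\lambda\int d\bv\,d\bv'\,
K(\bv|\bv')\,S(\bv',\bw)\,\bar A(\bv,\bw).
\end{equation}
By Eq.~(\ref{weak}), this is the second term of Eq.~(\ref{main}). The proof is complete.

\section{Collision integrals at small dissipation}\label{integrals}

In Eq.~(\ref{weak}), the velocities $\bv'$, $\bw$, and $\bv$ lie on a line. Let $x<z<y$ be their components along it, and let $b$ be their common transverse component. Then $\xi=z-x$, $g=y-z$, $u=\xi+g$, and the measure becomes $2\pi\,dx\,dy\,dz\,db$.

We take $f=M[1+(k_4/2)(v^4/8-v^2+1)]$. To first order in $q$ and $k_4$,
\begin{equation}
\frac{S}{MM}=8q\,\Sigma_0-\frac2{15}k_4\,\Sigma_1,\qquad
\Sigma_0=\xi-\frac{\xi^3}6,\qquad
\Sigma_1=\xi^3\left[\frac{(x+z)^2}4-b^2\right].
\end{equation}
The first term is the expansion of Eq.~(\ref{Sigma}). For the second, let ${\bf c}$ be the center-of-mass velocity of the pair. The only part of $(v_1^4+v_2^4)/8$ that changes in an elastic collision is $({\bf c}\cdot\bg)^2/4$, and the angular integral is $\int_{-\pi/2}^{\pi/2}\cos\vartheta\,(\cos4\vartheta-1)\,d\vartheta=-32/15$.

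At this order $K$ is the elastic Maxwellian kernel. The normal is parallel to $\bv-\bv'$ in the direct term and perpendicular to it in the exchange term, so that
\begin{equation}
K=\phi(y)\left[1+\frac{\mu(b)}u-2u\,\phi(b)\right],\qquad
\mu(b)=\int\phi(b')\,|b-b'|\,db' .
\end{equation}
The three weights for $b$ are $\phi^2$, $\phi^2\mu$, and $2\phi^3$. Their integrals $w_j$ and their normalized second and fourth moments are
\begin{equation}
(w_j,b_2,b_4)=\Big(\frac1{2\sqrt\pi},\frac12,\frac34\Big),\quad
\Big(\frac{\sqrt3}{2\pi},\frac23,\frac{11}9\Big),\quad
\Big(\frac1{\pi\sqrt3},\frac13,\frac13\Big).
\end{equation}

The mean $(x+y+z)/3$ is an independent Gaussian of variance $1/3$. Put $\gamma=(\xi+2g)/3$ and $Y=\gamma(\xi-g)/3$. Averaging over this mean and over $b$ gives
\begin{align}
\langle\bv\cdot\bw\rangle&=\tfrac13+b_2+Y,\qquad
\langle\Sigma_1\rangle=\xi^3\left(\tfrac13-b_2+\tfrac14\gamma^2\right),\\
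\langle\Sigma_1\,\bv\cdot\bw\rangle&=\langle\Sigma_1\rangle\langle\bv\cdot\bw\rangle
+\xi^3\left[\tfrac29-\tfrac13(\gamma^2+Y)-b_4+b_2^2\right].
\end{align}
Finally set $\xi=\rho\sin\vartheta$ and $g=\rho\sin(\pi/3-\vartheta)$, so that $u=\rho\cos(\vartheta-\pi/6)$. Then
\begin{align}
\int\psi\,G&=16q\,X_0[\psi]-\frac4{15}k_4\,X_1[\psi],\\
X_i[\psi]&=\int_0^{\pi/3}d\vartheta\int_0^\infty d\rho\,\frac\rho2\,e^{-\rho^2/4}
\left[w_1\langle\Sigma_i\psi\rangle_1+\frac{w_2}u\langle\Sigma_i\psi\rangle_2
-w_3u\,\langle\Sigma_i\psi\rangle_3\right],
\end{align}
where the subscript of each average indicates the weight used for $b$. The radial average of $\rho^m$ is $2^m(m/2)!$, and the angular integrals are elementary. The three contributions are
\begin{equation}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccc|r}
 &\text{direct}&\text{exchange}&\text{loss}&\text{sum}\\ \hline
X_0[\bv\cdot\bw]&\frac5{48}&\frac{11\sqrt3}{216}+\frac1{24\pi}&-\frac1{6\pi}&0.15258\\
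X_0[g^2]&\frac16&\frac9{8\pi}-\frac{\sqrt3}6&\frac{\sqrt3}9-\frac3{2\pi}&-0.04892\\
X_1[\bv\cdot\bw]&-\frac{13}{32}&\frac{37}{48\pi}-\frac{65\sqrt3}{216}&\frac3{4\pi}&-0.44337\\
X_1[g^2]&\frac5{16}&\frac{57}{16\pi}-\frac{5\sqrt3}8&\frac{2\sqrt3}9-\frac9{2\pi}&-0.68355
\end{array}
\end{equation}
For $k_4=0$, these give Eqs.~(\ref{GM}) and (\ref{DM}). For $k_4=-2q$, they give $\pi^{-1/2}\int\bv\cdot\bw\,G=1.244\,q$ and $\frac14\int g^2G=-0.287\,q$.

\end{document}
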